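\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\exc}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainapp}[mainthm]{Application}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
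\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\title[Isoperimetric problems with non-radial nonlocal potentials]{Existence, shape and
uniqueness of minimizers for isoperimetric problems with non-radial nonlocal potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize at fixed volume the sum of the perimeter and a repulsive energy whose kernel is
nonnegative, has finite first moment, and need not be radial. If the directional first moments of
the kernel do not exceed an explicit threshold, we prove that minimizers exist for \emph{every}
mass. Strictly below the threshold, large minimizers converge after rescaling to the Minkowski
difference of a ball and a zonoid. Above it they cannot converge. We then prove that large
minimizers are \emph{unique} up to translations: in the plane for every kernel below the threshold,
and in any dimension when the limit shape is $C^2$ and the kernel is mildly regular. Planar
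minimizers of large mass are also convex. This fails in every dimension $n\geq3$, where we exhibit
smooth compactly supported kernels for which \emph{no large minimizer is convex}.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider a liquid drop model in which the repulsion between two particles may depend on the
direction joining them. For $n\geq2$, $m>0$ and a nonnegative $G\in L^1(\R^n)$, the problem is
\begin{equation}\label{star}\tag{$\star$}
\min\Big\{P(E)+\iint_{E\times E}G(x-y)\dd x\dd y~:~|E|=m\Big\},
\end{equation}
where $P$ is the perimeter. Pegon \cite{Peg} proved that if $G$ is radial and its first moment is
below an explicit threshold, then minimizers exist for large $m$ and converge, after rescaling, to
a ball. He conjectured that they are balls. Under further assumptions on $G$ this was confirmed in
\cite{MP,GMP}. In these works the ball is a critical point at every mass and serves as the
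reference set. Here we remove the symmetry assumption, so that no such set is available.

\subsection*{Reformulation of the problem}
Only the even part of $G$ matters. Set
\[
\Per_G(E):=\iint_{E\times E^c}G(x-y)\dd x\dd y,\qquad \cF_G:=P-\Per_G .
\]
The energy in \eqref{star} equals $\cF_G(E)+m\|G\|_{L^1}$. We therefore study
\begin{equation}\label{Pm}\tag{P}
\cE(m):=\inf\{\cF_G(E)~:~|E|=m\},
\end{equation}
which also makes sense for kernels that are not integrable at the origin. A flat interface with
normal $\nu$ has the effective surface tension
\[
\sigma_G(\nu):=|\nu|-\psi_G(\nu),\qquad\text{where}\quad
\psi_G(\nu):=\frac12\int_{\R^n}|z\cdot\nu|\,G(z)\dd z .
\]
We omit the index $G$ when possible. The function $\psi$ is the support function of a zonoid $Z$.
The function $\sigma$ is in general \emph{not convex}. We define
\[
\gamma:=\max_{|\nu|=1}\psi(\nu),\qquad
W:=\{x: x\cdot\nu\leq\sigma(\nu)\ \text{for all }\nu\}=\{x:x+Z\subset\overline B_1\}.
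\]
For radial kernels, $\gamma$ is the parameter of \cite{Peg}. If $\gamma<1$, then $W$ is a symmetric
convex body containing $B_{1-\gamma}$. In this case we put
$G_\lambda:=\lambda^{n+1}G(\lambda\,\cdot)$ and $\cF_\lambda:=\cF_{G_\lambda}$. Since
$\cF_G(\lambda E)=\lambda^{n-1}\cF_\lambda(E)$, problem \eqref{Pm} with $m=\lambda^n|W|$ is
equivalent to
\begin{equation}\label{Pl}\tag{P$_\lambda$}
\min\{\cF_\lambda(E)~:~|E|=|W|\}.
\end{equation}

\subsection*{General assumptions and results}
Throughout the paper we assume:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $G$ is measurable, even, nonnegative, and $\int|z|G(z)\dd z<\infty$.
\end{enumerate}
The following two assumptions are used only for Theorem~\ref{C}(ii):
\begin{enumerate}[label=(H\arabic*),resume]
\item\label{H2} $G$ is continuous on $\R^n\setminus\{0\}$, and $G(z)\leq g(|z|)$ for a
nonincreasing $g$ with $\int_0^\infty r^ng(r)\dd r<\infty$;
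\item\label{H3} $\displaystyle\gamma_*:=\max\Big\{\int_{\nu^\perp}(z\cdot\tau)^2G(z)\dd\cH^{n-1}_z
~:~|\nu|=|\tau|=1,\ \nu\cdot\tau=0\Big\}<1$.
\end{enumerate}
Under \ref{H2}, condition \ref{H3} says exactly that $\gamma<1$ and $\partial W$ is of class $C^2$
(Section~\ref{sec:W}). For radial kernels $\gamma_*=\gamma$.

Our first result removes from the existence theorem of \cite{Peg} both the symmetry and the
largeness of the mass. It also covers the critical value.

\begin{mainthm}\label{A}
If $\gamma\leq1$, then \eqref{Pm} admits a minimizer for every $m>0$. Minimizers are bounded and
indecomposable. If $G\in L^1(\R^n)$, their reduced boundary is of class $C^{1,1/2}$.
\end{mainthm}

The next result identifies the limit shape and shows that the threshold for convergence is sharp.
Let $\eta(\lambda):=\int|z|G(z)\min(1,|z|/\lambda)\dd z$, which tends to $0$ as $\lambda\to\infty$.

\begin{mainthm}\label{B}
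\begin{enumerate}[label=(\roman*),wide]
\item If $\gamma<1$, there is $C=C(n,G)$ such that for $\lambda$ large every minimizer $E$ of
\eqref{Pl} satisfies, up to a translation and a negligible set,
\[
\big(1-C\eta(\lambda)^{\frac1{2n}}\big)W\subset E\subset\big(1+C\eta(\lambda)^{\frac1{2n}}\big)W .
\]
\item If $\gamma>1$ and $E_k$ are minimizers of \eqref{Pm} with masses $m_k\to\infty$, then
$m_k^{-1/n}E_k$ does not converge in $L^1(\R^n)$.
\end{enumerate}
\end{mainthm}

Without symmetry, the counterpart of Pegon's conjecture is that large minimizers are unique. This
is our main result.

\begin{mainthm}\label{C}
Assume $\gamma<1$.
\begin{enumerate}[label=(\roman*),wide]
\item If $n=2$, then for $m$ large the minimizer of \eqref{Pm} is unique up to translations, and it
is convex. If $\gamma\leq\frac12$, this holds for every $m>0$.
\item If $n\geq2$ and \ref{H2}, \ref{H3} hold, then for $m$ large the minimizer of \eqref{Pm} is
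unique up to translations. After rescaling and translation, its boundary converges to $\partial W$
in $C^1$.
\end{enumerate}
\end{mainthm}

In both cases the centered minimizer is invariant under every orthogonal map preserving $G$. For
radial kernels it is thus a ball, which gives the rigidity theorems of \cite{MP,GMP} under weaker
assumptions.

Part (i) requires nothing of $W$, which may have corners. One might expect it to extend to all
dimensions, especially since $W$ is an intersection of unit balls and hence uniformly convex. For
convexity this is false.

\begin{mainthm}\label{D}
Let $n\geq3$ and $\gamma_0\in(0,1)$. There is a nonnegative even $G\in C_c^\infty(\R^n)$ with
$\gamma=\gamma_0$ such that, for all large $m$, no minimizer of \eqref{star} is convex.
\end{mainthm}

A natural example is a screened potential, such as a Bessel kernel, in an anisotropic medium.

\begin{mainapp}
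Let $G_0$ be radial, nonincreasing, continuous away from $0$, and normalized by
$\psi_{G_0}=|\cdot|$. Let $A=\operatorname{diag}(a_1,\dots,a_n)$ with $a_1\geq\dots\geq a_n>0$, and
$G=(\det A)^{-1}G_0(A^{-1}\cdot)$. Then $\psi(\nu)=|A\nu|$, $\gamma=a_1$ and $\gamma_*=a_1^2/a_n$.
Hence minimizers exist for all masses if $a_1\leq1$. If $a_1<1$, they converge to
$\{x:x+A\overline B_1\subset\overline B_1\}$. They are unique for large masses if $a_1^2<a_n$, or
if $n=2$ and $a_1<1$.
\end{mainapp}

Three questions are left open. For $n\geq3$ we do not decide uniqueness when $W$ is not $C^2$, nor
convexity when it is. We also do not describe large minimizers for $\gamma=1$.

\subsection*{Outline of the paper}
Section~\ref{sec:context} discusses earlier work, and Section~\ref{sec:prelim} collects the tools.
In Section~\ref{sec:exist} we prove Theorems~\ref{A} and~\ref{B} and the $C^1$ convergence.
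Theorem~\ref{C} is proved in Section~\ref{sec:uniq} and Theorem~\ref{D} in
Section~\ref{sec:nonconvex}. The excess decay estimate behind the $C^1$ convergence is proved in
Appendix~\ref{app}.

\subsection*{Notation}
Apart from half-spaces and blow-up limits, the sets whose energy we consider have finite volume and
perimeter. We write $\partial^*E$ for the reduced boundary, $\nu_E$ for the outer normal, and
$\partial E$ for the support of $D\ind_E$. We set $P_f(E):=\int_{\partial^*E}f(\nu_E)$. Integrals
over hypersurfaces are taken with respect to $\cH^{n-1}$. The support function of a convex body $K$
is $h_K$. We write $x=(x',x_n)$, denote by $B'_r$ the balls of $\R^{n-1}$, and set
$\Delta_hu(x):=u(x+h)-u(x)$. For standard facts we refer to \cite{Mag} (sets of finite perimeter)
and \cite{Sch} (convex bodies).

\section{Motivation and context}\label{sec:context}

\subsection{Radial kernels}
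For the Coulomb kernel in $\R^3$, minimizers are balls up to a critical mass and do not exist
beyond it \cite{CG}. Faster decay restores existence. Rigot \cite{Rig} obtained minimizers of all
masses for compactly supported kernels, radial or not, and \cite{Peg} treats large masses for radial
kernels with $\gamma<1$. More recently, existence for all masses was proved for sufficiently
screened Yukawa kernels by Bronsard, DeMason and Topaloglu \cite{BDT}. Cheng, Daneri and Runa
\cite{CDR} proved it for reflection positive kernels, up to and including the critical value.
Theorem~\ref{A} needs no such structure. Its proof combines the compactness scheme of Frank and
Lieb \cite{FL} with a strict form of a scaling inequality from \cite{Peg}.

Merlet and Pegon \cite{MP} showed that large planar minimizers are convex, and are disks if
$\nabla G$ satisfies suitable bounds. They slice the energy along lines and pass to the convex
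hull. Goldman, Merlet and Pegon \cite{GMP} extended the rigidity of the ball to all dimensions
through a uniform $C^{1,\alpha}$ regularity theory. They assume, among other things, that $G$ has a
finite moment of order greater than $n$. Their hypotheses imply \ref{H2}.

We borrow the slicing from these two papers, and we follow \cite{GMP} in running an excess decay
across the scale $1/\lambda$. The convex hull is of no use to us, because it can increase
$P_\sigma$ when $\sigma$ is not convex. The final step of \cite{MP,GMP}, an expansion around the
ball, is also unavailable.

\subsection{Anisotropic perimeters}
Liquid drops with an anisotropic perimeter were studied in \cite{CNT,MT}. There the Wulff shape
appears for small masses. In our problem the perimeter is Euclidean, and the anisotropy comes from
the kernel and appears for large masses. The role of zonoids in local limits of anisotropic
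nonlocal perimeters is known from \cite{Lud}.

We shall use the quantitative Wulff inequality of Figalli, Maggi and Pratelli \cite{FMP}: if $K$ is
a convex body and $|E|=|K|$, then
\begin{equation}\label{FMP}
\min_{x\in\R^n}|E\triangle(x+K)|^2\leq C(n)\,|K|\,\big(P_{h_K}(E)-n|K|\big).
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Nonlocal perimeters}
For $z\in\R^n$ let
\[
V_E(z):=|E\setminus(E+z)|=\tfrac12\|\Delta_z\ind_E\|_{L^1},\qquad
\Pi_E(z):=\tfrac12\int_{\partial^*E}|z\cdot\nu_E| .
\]
The function $V_E$ is even and subadditive. We have $\Per_G(E)=\int GV_E$ and
$P_\psi(E)=\int G\,\Pi_E$, so that
\begin{equation}\label{split}
\cF_G=P_\sigma+\cD_G,\qquad \cD_G(E):=\int G\,(\Pi_E-V_E).
\end{equation}
Note that $\psi_{G_\lambda}=\psi_G$ for all $\lambda>0$.

Fix a unit vector $e$. For a.e.\ $y\in e^\perp$, the section of $E$ by the line $y+\R e$ consists
of $N_E(y)$ intervals, of total length $X_E(y)$. Their endpoints are the points of $\partial^*E$ on
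the line, and the sign of $\nu_E\cdot e$ distinguishes left from right endpoints. For $r>0$ the
area formula and Fubini's theorem give
\begin{equation}\label{slice}
\Pi_E(re)=r\int_{e^\perp}N_E,\qquad V_E(re)\leq\int_{e^\perp}\min(rN_E,X_E),
\end{equation}
with equality for convex $E$. Thus $\cD_G\geq0$ and $\cF_G\geq(1-\gamma)P$. Splitting off a small
ball $B_\delta$ from the kernel and using $V_E\leq|E|$ outside it, we also get
\begin{equation}\label{coer}
\cF_G(E)\geq\tfrac12P(E)-C_G|E| .
\end{equation}
Finally, $|\Delta_z\ind_E|\leq|\Delta_z\ind_{E'}|+|\Delta_z\ind_{E\triangle E'}|$ pointwise, so
\begin{equation}\label{sub}
\Per_G(E)\leq\Per_G(E')+\Per_G(E\triangle E').
\end{equation}

\begin{lem}\label{lem:pos}
If $\gamma\leq1$ and $|E|>0$, then $\cF_G(E)>0$.
\end{lem}

\begin{proof}
We may assume that $G$ is not a.e.\ zero. By \eqref{split} it suffices to show that $V_E<\Pi_E$
almost everywhere. By Fubini's theorem, for a.e.\ $e$ we have $\nu_E\cdot e\neq0$ at
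$\cH^{n-1}$-a.e.\ point of $\partial^*E$. For such $e$, the area formula shows that the part of
$\partial^*E$ lying over a null subset of $e^\perp$ is $\cH^{n-1}$-null. The measure $|DX_E|$ is
bounded by the projection of the perimeter measure, so $X_E\in W^{1,1}(e^\perp)$.

Let $r>0$. If $\{0<X_E<r\}$ were null, then $\min(X_E,r)$ would have zero gradient. Being
integrable, it would vanish, contrary to $|E|>0$. On $\{0<X_E<r\}$ we have $X_E<rN_E$, and
\eqref{slice} concludes the proof.
\end{proof}

For a convex body $K$ and a direction $e$, let $L:=\max X_K$ and $b(s):=\cH^{n-1}(\{X_K>s\})$.
Since $X_K$ is concave on the projection of $K$,
\begin{equation}\label{conv}
\Pi_K(re)=rb(0),\qquad V_K(re)=\int_0^rb(s)\dd s,\qquad b(s)\geq b(0)\,(1-s/L)_+^{n-1}.
\end{equation}
As $L$ is at least twice the inradius of $K$, it follows that
\begin{equation}\label{Dconv}
\cD_{G_\lambda}(K)\leq C(n,K)\,\eta(\lambda).
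\end{equation}

\subsection{Scaling}

\begin{lem}\label{lem:scal}
Assume $\gamma\leq1$ and $|E|>0$. Then $\Phi(s):=s^n\cF_G(E/s)$ is strictly increasing on
$(0,\infty)$, and $\Phi(s+t)\leq\Phi(s)+2tP(E)$ for $s,t>0$. In particular $\cF_G(tE)/|tE|$ is
strictly decreasing in $t$, and $\cE(m)/m$ is nonincreasing in $m$.
\end{lem}

\begin{proof}
We have $\Phi(s)=sP(E)-\int G(z)V_E(sz)\dd z$. By subadditivity,
$|V_E((s+t)z)-V_E(sz)|\leq V_E(tz)$. Hence
\[
\Phi(t)\leq\Phi(s+t)-\Phi(s)\leq tP(E)+\int G(z)V_E(tz)\dd z\leq2tP(E),
\]
and $\Phi(t)>0$ by Lemma~\ref{lem:pos}.
\end{proof}

\subsection{The limit shape}\label{sec:W}
Assume $\gamma<1$. Clearly $h_W\leq\sigma$. At each point of $\partial W$ one of the defining
constraints is active. Hence $h_W(\nu_W)=\sigma(\nu_W)$ wherever $\partial W$ has a unique normal,
and
\begin{equation}\label{PW}
P_\sigma(W)=P_{h_W}(W)=n|W| .
\end{equation}

Now assume \ref{H2}. Let $N=G_\kappa\ind_{B_\delta}$ with $\kappa>0$ and $\delta\in(0,\infty]$. In
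any orthonormal frame, writing $z=(h,s)$, we have
\begin{equation}\label{Psi}
\psi_N(-q,1)=\int_{\R^{n-1}}\Psi(h,q\cdot h)\dd h,\qquad
\Psi(h,a):=\frac12\int_\R N(h,s)|a-s|\dd s,\qquad \partial_a^2\Psi=N .
\end{equation}
By dominated convergence, $\psi_N$ is $C^2$ away from the origin, and
\[
D^2\psi_N(\nu)=\int_{\nu^\perp\cap B_{\kappa\delta}}z\otimes z\,G(z)\dd\cH^{n-1}_z\qquad(|\nu|=1).
\]
For the same reason these Hessians are equicontinuous on the sphere, uniformly in $\kappa$ and
$\delta$.

The function $\gamma_*|\cdot|-\psi_N$ is therefore convex. Being even, it is nonnegative, so
$\gamma\leq\gamma_*$. Under \ref{H3}, the functions $\sigma_N-(1-\gamma_*)|\cdot|$ and
$|\cdot|-\sigma_N$ are both convex. For unit vectors $\nu,p$ this gives
\begin{equation}\label{breg}
\tfrac{1-\gamma_*}2|\nu-p|^2\leq\sigma_N(\nu)-\nabla\sigma_N(p)\cdot\nu\leq\tfrac12|\nu-p|^2 .
\end{equation}
In particular $\sigma=h_W$, the boundary $\partial W$ is $C^2$ with positive curvatures, and
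$\nabla\sigma(\nu_W(x))=x$ on $\partial W$. Conversely, if $\partial W$ is $C^2$, then
$\sigma=h_W$, and differentiating the last identity gives \ref{H3}.

\section{Existence and study of large mass minimizers}\label{sec:exist}

\subsection{Existence and indecomposability}

\begin{prp}\label{prp:exist}
If $\gamma\leq1$, then $\cE(m)$ is attained for every $m>0$, and minimizers are indecomposable.
\end{prp}

\begin{proof}
Let $(E_k)$ be a minimizing sequence. Its perimeters are bounded by \eqref{coer}. By the relative
isoperimetric inequality in unit cubes, after translations and extraction we have $E_k\to E$ in
$L^1_{\rm loc}$ with $a:=|E|\in(0,m]$. Choose $R_k\to\infty$ such that
$E_k':=E_k\cap B_{R_k}\to E$ in $L^1$ and $\cH^{n-1}(E_k\cap\partial B_{R_k})\to0$. By \eqref{sub},
\[
\cF_G(E_k)\geq\cF_G(E_k')+\cF_G(E_k\setminus E_k')-o(1).
\]
Since $V_{E_k'}(z)\leq C|z|$, dominated convergence gives $\Per_G(E_k')\to\Per_G(E)$. By
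Lemma~\ref{lem:scal}, the second term is at least $|E_k\setminus E_k'|\,\cE(m)/m$. In the limit we
obtain
\[
\cF_G(E)/a\leq\cE(m)/m .
\]
If $a<m$, dilating $E$ to volume $m$ makes the left-hand side strictly smaller, which is absurd. So
$E$ is a minimizer.

By Lemma~\ref{lem:scal} again, $\cE(m)/m$ is now strictly decreasing. Suppose a minimizer were a
disjoint union of sets $E_1,E_2$ of positive volume whose perimeters add up. Then \eqref{sub} would
give $\cE(m)\geq\cE(|E_1|)+\cE(|E_2|)>\cE(m)$.
\end{proof}

\subsection{Almost-minimality}
We call $E$ a \emph{$\Lambda$-minimizer} of $\cF_G$ if
$\cF_G(E)\leq\cF_G(E')+\Lambda|E\triangle E'|$ for all $E'$.

\begin{lem}\label{lem:Lambda}
If $\gamma\leq1$, minimizers of \eqref{Pm} are $\Lambda$-minimizers for some $\Lambda$. If
$\gamma<1$, minimizers of \eqref{Pl} have perimeter at most $P_0:=P(W)/(1-\gamma)$, and they are
$\Lambda$-minimizers of $\cF_\lambda$ with $\Lambda=P_0/|W|$.
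\end{lem}

\begin{proof}
We show that $\cE(m)\leq\cF_G(E')+\Lambda|m'-m|$, where $m'=|E'|$. If $m'\leq m$, then
$\cF_G(E')\geq m'\cE(m)/m$, so any $\Lambda\geq\cE(m)/m$ works. The same holds if $m'\geq2m$,
because $\cF_G\geq0$.

In the remaining case we may assume $\cF_G(E')\leq\cE(m)$. Then $P(E')$ is bounded by \eqref{coer}.
With $s=(m'/m)^{1/n}$, Lemma~\ref{lem:scal} yields
\[
\cE(m)\leq\cF_G(E'/s)\leq\cF_G(E')+2(s-1)P(E')\leq\cF_G(E')+\frac{P(E')}m(m'-m).
\]
For \eqref{Pl}, apply this to $G_\lambda$ and use $(1-\gamma)P\leq\cF_\lambda\leq P$.
\end{proof}

\begin{lem}\label{lem:dens}
Let $\gamma<1$, $\kappa>0$, and let $E$ be a $\Lambda$-minimizer of $\cF_\kappa$. For
$x\in\partial E$ and $\Lambda r\leq1-\gamma$,
\[
|B_r(x)\cap E|\geq cr^n,\qquad|B_r(x)\setminus E|\geq cr^n,\qquad
cr^{n-1}\leq P(E;B_r(x))\leq Cr^{n-1},
\]
where $c,C>0$ depend only on $n$ and $\gamma$. For $\gamma=1$ the same estimates hold for small
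$r$, with constants depending also on $G_\kappa$ and $\Lambda$.
\end{lem}

\begin{proof}
Let $A_r$ be either $B_r(x)\cap E$ or $B_r(x)\setminus E$, and let $v(r)=|A_r|$. For a.e.\ $r$ we
have $P(E)=P(E\triangle A_r)+P(A_r)-2v'(r)$. Comparing $E$ with $E\triangle A_r$ and using
\eqref{sub}, we find
\[
(1-\gamma)P(A_r)\leq\cF_\kappa(A_r)\leq2v'(r)+\Lambda v(r).
\]
This gives the upper perimeter bound. With the isoperimetric inequality it gives
$(v^{1/n})'\geq c$, hence the volume bounds. The lower perimeter bound follows from the relative
isoperimetric inequality. If $\gamma=1$, replace the first inequality by \eqref{coer}.
\end{proof}

From now on we identify a $\Lambda$-minimizer with its open representative, whose topological
boundary is $\partial E$.

\begin{proof}[Proof of Theorem~\ref{A}]
Existence and indecomposability are in Proposition~\ref{prp:exist}. Boundedness follows from the
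density estimates. If $G\in L^1$, then $\Per_G(E\triangle E')\leq\|G\|_{L^1}|E\triangle E'|$. By
\eqref{sub}, a minimizer then satisfies $P(E)\leq P(E')+\Lambda'|E\triangle E'|$ for all $E'$. Such
sets have a $C^{1,1/2}$ reduced boundary by Tamanini's theorem \cite{Tam}.
\end{proof}

\subsection{Convergence as \texorpdfstring{$m\to\infty$}{m goes to infinity}}

\begin{proof}[Proof of Theorem~\ref{B}]
(i) By \eqref{split}, \eqref{Dconv} and \eqref{PW},
\begin{equation}\label{energy}
n|W|\leq P_{h_W}(E)\leq P_\sigma(E)\leq\cF_\lambda(E)\leq\cF_\lambda(W)\leq n|W|+C\eta(\lambda).
\end{equation}
By \eqref{FMP}, after a translation, $|E\triangle W|\leq C\eta(\lambda)^{1/2}$.
Lemmas~\ref{lem:Lambda} and~\ref{lem:dens} then give
$\dist(x,\partial W)\leq C\eta(\lambda)^{1/(2n)}$ for all $x\in\partial E$. So $\partial E$ lies in
a shell $(1+t)W\setminus(1-t)W$ with $t\leq C\eta(\lambda)^{1/(2n)}$. The function $\ind_E$ is
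constant on each of the two components of the complement of this shell. Its values there are
determined by the bound on $|E\triangle W|$.

(ii) Pick $\nu$ with $\sigma(\nu)<0$. A flat enough cylinder $K$ with axis $\nu$ has
$P_\sigma(K)<0$. By \eqref{Dconv}, $\cF_G(\lambda K)<0$ for some $\lambda$. Taking many distant
copies of $\lambda K$, and one ball to adjust the volume, we get $\cE(m)\leq-cm$ for large $m$.

Let $\lambda_k=m_k^{1/n}$ and $A_k=E_k/\lambda_k$. Choose $\delta>0$ with
$\int_{B_\delta}|z|G\leq2$, so that $\Per_{G\ind_{B_\delta}}\leq P$. Then
\[
c\leq-\frac{\cF_G(E_k)}{m_k}\leq\int_{|z|>\delta}G(z)\,V_{A_k}(z/\lambda_k)\dd z .
\]
If $A_k$ converged in $L^1$, the last integral would tend to $0$ by dominated convergence.
\end{proof}

\subsection{Uniform regularity}
In this subsection we assume \ref{H2} and \ref{H3}. We use an excess that includes a tail:
\[
\exc(E,x,r):=\inf_H\bigg\{\Big(r^{1-n}\int_{\partial^*E\cap B_r(x)}|\nu_E-\nu_H|^2\Big)^{\frac12}
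+\sup_{\rho\geq r}\Big(\frac r\rho\Big)^{\frac12}\frac{|(E\triangle H)\cap B_\rho(x)|}{\rho^n}\bigg\},
\]
where $H$ ranges over all half-spaces. Clearly $\exc(E,x,\theta r)\leq\theta^{-n}\exc(E,x,r)$ for
$\theta<1$. The following estimate is proved in Appendix~\ref{app}.

\begin{prp}\label{prp:decay}
There are $\theta,\eps_0\in(0,\frac18)$, depending only on $n$ and $G$, with the following
property. If $E$ is a $\Lambda$-minimizer of $\cF_\kappa$ with $0\in\partial E$, and
\[
\exc(E,0,1)<w\leq\eps_0,\qquad\Lambda\leq\eps_0w,\qquad\kappa\notin[\eps_0,1/\eps_0],
\]
then $\exc(E,0,\theta)<w/2$.
\end{prp}

\begin{prp}\label{prp:C1}
Let $E_\lambda$ be minimizers of \eqref{Pl}, translated as in Theorem~\ref{B}, and let $\pi$ be the
nearest point projection onto $\partial W$. For large $\lambda$, $\partial E_\lambda$ is a $C^1$
hypersurface, and $\sup_{\partial E_\lambda}|\nu_{E_\lambda}-\nu_W\circ\pi|\to0$.
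\end{prp}

\begin{proof}
Write $E=E_\lambda$. By \eqref{energy}, $P_\sigma(E)\to P_\sigma(W)$. The functional $P_\sigma$ is
the sum of $(1-\gamma_*)P$ and a lower semicontinuous functional, so $P(E)\to P(W)$. Together with
the weak convergence of $D\ind_E$, this gives $\int_{\partial^*E}|\nu_E-\nu_W\circ\pi|^2\to0$.

Fix a small $r_0>0$. For $x\in\partial E$, take as $H$ the half-space tangent to $W$ at $\pi(x)$.
Since $\partial W$ is $C^2$, we get $\exc(E,x,r_0)<w_0:=Cr_0^{1/2}$ for all $x\in\partial E$ once
$\lambda$ is large. Here $C$ does not depend on $r_0$.

Let $r_j=\theta^jr_0$. The set $(E-x)/r_j$ is a $\Lambda r_j$-minimizer of $\cF_{\lambda r_j}$. Put
$w_{j+1}=w_j/2$ if $\lambda r_j\notin[\eps_0,1/\eps_0]$, and $w_{j+1}=\theta^{-n}w_j$ otherwise.
The second case occurs for a number of indices bounded in terms of $\theta$ and $\eps_0$. Hence
\[
2^{-j}w_0\leq w_j\leq C2^{-j}w_0 .
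\]
For $r_0$ small we therefore have $w_j\leq\eps_0$ and $\Lambda r_j\leq\eps_0w_j$ for all $j$. By
induction, $\exc(E,x,r_j)<w_j$ for all $j$.

Let $p_j(x)$ be the normals of the corresponding half-spaces, with $p_0=\nu_W\circ\pi$. By the
lower perimeter bound, $|p_{j+1}(x)-p_j(x)|\leq C2^{-j}w_0$, and $|p_j(x)-p_j(y)|\leq C2^{-j}w_0$
whenever $|x-y|\leq r_j/2$. So $p_j$ converges to a continuous field on $\partial E$. This field
equals $\nu_E$ on $\partial^*E$ and lies within $Cw_0$ of $\nu_W\circ\pi$. A set of finite
perimeter whose normal extends continuously to $\partial E$ has a $C^1$ boundary
\cite[Theorem~4.11]{Giu}. As $r_0$ is arbitrary, the proof is complete.
\end{proof}

\section{Uniqueness of large mass minimizers}\label{sec:uniq}

\subsection{The planar case}
Let $E\subset\R^2$ with $|E|>0$, and let $S_E$ be the image of the perimeter measure under $\nu_E$.
This measure has barycenter $0$ and is not carried by two antipodal points. By Minkowski's theorem
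there is a convex body $\widehat E$ with $S_{\widehat E}=S_E$. This convexification is classical;
see for instance \cite{Zha}. Unlike the convex hull, it preserves every $P_f$. We show that it does
not decrease any nonlocal perimeter.

\begin{lem}\label{lem:hat}
We have $V_{\widehat E}(z)\geq V_E(z)$ for all $z\in\R^2$. Moreover $|\widehat E|\geq|E|$, with
equality only if $E$ is a translate of $\widehat E$.
\end{lem}

\begin{proof}
We may take $z=re_1$ with $r>0$, and assume that the lowest point of $\widehat E$ has height $0$.
Let $A_y=\partial^*E\cap\{x_2<y\}$ and $\tau(y)=\int_{-\infty}^yN_E$. For a.e.\ $y$, the area
formula and the divergence theorem give
\begin{equation}\label{cap}
\int_{A_y}(\nu_1)_+=\int_{A_y}(\nu_1)_-=\tau(y),\qquad-\int_{A_y}\nu_2=X_E(y).
\end{equation}
The height of $\widehat E$ is $\int(\nu_1)_+\dd S_E=\tau(\infty)$.

Fix such a $y$ with $0<\tau(y)<\tau(\infty)$. Let $\nu^+$ and $\nu^-$ be outer normals of
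$\widehat E$ at the right and left ends of its chord at height $\tau(y)$. Set
\[
f(\nu)=-\nu_2+\alpha(\nu_1)_++\beta(\nu_1)_-,\qquad
\alpha=\nu_2^+/|\nu_1^+|,\quad\beta=\nu_2^-/|\nu_1^-| .
\]
By convexity, $f(\nu_{\widehat E})\geq0$ below this chord and $f(\nu_{\widehat E})\leq0$ above it.
Applying \eqref{cap} to both sets, we find
\[
X_E(y)+(\alpha+\beta)\tau(y)=\int_{A_y}f(\nu_E)\leq\int f_+\dd S_E
=X_{\widehat E}(\tau(y))+(\alpha+\beta)\tau(y).
\]
Thus $X_E(y)\leq X_{\widehat E}(\tau(y))$. Since $\tau'=N_E$, \eqref{slice} gives
\[
V_E(z)\leq\int N_E\min(r,X_E)\dd y\leq\int\min(r,X_{\widehat E}(\tau))\dd\tau=V_{\widehat E}(z).
\]
Letting $r\to\infty$ yields $|E|\leq|\widehat E|$. In case of equality, apply \eqref{FMP} with
$K=\widehat E$ and note that $P_{h_K}(E)=P_{h_K}(K)=2|K|$.
\end{proof}

The next lemma is related to the Brunn--Minkowski inequalities for chord integrals of
\cite{LLS,LWZ}.

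\begin{lem}\label{lem:concave}
Let $K_0,K_1$ be planar convex bodies of equal area, and $K_t=(1-t)K_0+tK_1$. For every $z$, the
function $v(t)=V_{K_t}(z)$ is concave on $[0,1]$.
\end{lem}

\begin{proof}
Let $z=re$. The set $\{(t,x):x\in K_t\}$ is convex, so $X_{K_t}(y)$ is jointly concave in $(t,y)$
where the chord is nonempty. Hence $J=\{t:\max X_{K_t}>r\}$ is an interval. For $s<r$ the set
$\{(t,y):X_{K_t}(y)>s\}$ is convex, and its sections over $t\in J$ are nonempty. Their length is
thus concave on $J$. By \eqref{conv}, $v$ is concave on $J$.

Outside $J$ we have $v(t)=a(t):=|K_t|$. The function $a$ is a polynomial of degree at most two, and
$a\geq a(0)=a(1)$ by the Brunn--Minkowski inequality. So $a$ is concave. Finally $v$ is continuous
and $v\leq a$. At an endpoint $t_0\in(0,1)$ of $J$ we have $v(t_0)=a(t_0)$, and therefore
$v'_-(t_0)\geq a'(t_0)\geq v'_+(t_0)$.
\end{proof}

\begin{lem}\label{lem:shrink}
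Let $n=2$ and $\gamma<1$. Assume that $\lambda$ is large or that $\gamma\leq\frac12$. If $K$ is a
convex body with $|K|>|W|$ and $P(K)\leq P_0$, then $\cF_\lambda(K)$ is strictly larger than the
minimum in \eqref{Pl}.
\end{lem}

\begin{proof}
Let $t_0<1$ be such that $|t_0K|=|W|$. We show that $\cF_\lambda(tK)$ is strictly increasing on
$[t_0,1]$. For $z=re$, \eqref{conv} gives, for a.e.\ $t$,
\[
\frac{\dd}{\dd t}V_{tK}(z)=2tV_K(z/t)-rb(r/t)\leq\Pi_K(z)\Big(1+\min\Big(1,\frac r{tL}\Big)\Big).
\]
Here $tL\geq2|tK|/P(tK)\geq2|W|/P_0$. Hence
$\frac{\dd}{\dd t}\cF_\lambda(tK)\geq(1-\gamma-C\eta(\lambda))P(K)$, which is positive for large
$\lambda$. The equality above also gives $t\frac{\dd}{\dd t}\cF_\lambda(tK)\geq\cF_{2G_\lambda}(tK)$.
If $\gamma\leq\frac12$, this is positive by Lemma~\ref{lem:pos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(i)]
Let $E$ minimize \eqref{Pl}. By Lemma~\ref{lem:hat}, $\cF_\lambda(\widehat E)\leq\cF_\lambda(E)$,
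and $P(\widehat E)=P(E)\leq P_0$. Lemma~\ref{lem:shrink} forces $|\widehat E|=|E|$, so $E$ is
convex.

Let $K_0,K_1$ be two minimizers. In the plane the perimeter is linear under Minkowski addition.
Lemma~\ref{lem:concave} therefore gives $\cF_\lambda(K_{1/2})\leq\cF_\lambda(K_0)$. By
Lemma~\ref{lem:shrink}, $|K_{1/2}|\leq|W|$. So equality holds in the Brunn--Minkowski inequality,
and $K_1$ is a translate of $K_0$.
\end{proof}

\subsection{Arbitrary dimension}
We now assume \ref{H2} and \ref{H3}. Let $S$ be the shape operator of $\partial W$, which is
positive definite, and set
\[
Q(\zeta,\xi):=\int_{\partial W}\langle S^{-1}\nabla\zeta,\nabla\xi\rangle-(\operatorname{tr}S)\,\zeta\xi .
\]
The nonnegativity of $Q$ on functions of zero mean is Colesanti's inequality \cite{Col}. We need
its equality case in $H^1$, which we deduce from \eqref{FMP}.

\begin{lem}\label{lem:Q}
If $\zeta\in H^1(\partial W)$ has zero mean, then
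$Q(\zeta,\zeta)\geq c\min_{a\in\R^n}\|\zeta-a\cdot\nu_W\|_{L^1(\partial W)}^2$.
\end{lem}

\begin{proof}
By density we may take $\zeta=f\circ\nu_W$ with $f$ smooth on the sphere. For small $t$, the
function $\sigma+tf$ is the support function of a body $W_t$. Its volume $a(t)$ is a polynomial in
$t$, and $a(t)=|W|-\frac{t^2}2Q(\zeta,\zeta)+O(t^3)$; see \cite{Col}. Since
$|W_t+sW|=(1+s)^na(\frac t{1+s})$, we have $P_\sigma(W_t)=na(t)-ta'(t)$. Therefore
\[
P_\sigma(W_t)-n|W|^{\frac1n}|W_t|^{\frac{n-1}n}=\tfrac{t^2}2Q(\zeta,\zeta)+O(t^3).
\]
Apply \eqref{FMP} to $W_t$, rescaled by a factor $1+O(t^2)$. We get points $x_t=O(t)$ with
$|W_t\triangle(x_t+W)|^2\leq Ct^2Q(\zeta,\zeta)+O(t^3)$. Along a sequence $t\downarrow0$, the
vectors $x_t/t$ converge to some $a\in\R^n$, and then
$t^{-1}|W_t\triangle(x_t+W)|\to\|\zeta-a\cdot\nu_W\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(ii)]
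The $C^1$ convergence is Proposition~\ref{prp:C1}. Suppose that for some $\lambda_k\to\infty$ there
are two distinct minimizers $E_k,E_k'$ of \eqref{Pl}, both with barycenter $0$. Both converge to
$W$ in $C^1$. We show that their normalized difference converges to a nontrivial Jacobi field that
Lemma~\ref{lem:Q} excludes.

\emph{Step 1: charts.} Fix a small $r>0$. At a point of $\partial W$, use coordinates centered
there with $e_n=\nu_W$. In $B'_{2r}\times(-2r,2r)$, the sets $W$, $E_k$, $E_k'$ are the subgraphs
of functions $u_W,u_k,u_k'$ bounded by $r/4$, and $u_k,u_k'\to u_W$ in $C^1$. We fix finitely many
such charts whose parts over $B'_{r/8}$ cover $\partial W$. In each of them let
\[
v_k:=\frac{u_k-u_k'}{d_k},\qquad d_k:=\|\dist(\cdot,\partial E_k')\|_{L^2(\partial E_k)}>0 .
\]
For uniformly Lipschitz graphs, the distance is comparable to the vertical distance. So $v_k$ is
bounded in $L^2(B_r')$ in every chart, and $|E_k\triangle E_k'|\leq Cd_k$. Moreover, the sum over
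the charts of $\|v_k\|_{L^2(B'_{r/8})}$ is bounded below by a positive constant.

\emph{Step 2: the equation for $v_k$.} Write $G_{\lambda_k}=N_k+T_k$, where
$N_k=G_{\lambda_k}\ind_{B_{r/10}}$. As $g$ is monotone, $\rho^{n+1}g(\rho)\to0$ at infinity, so
$\|T_k\|_\infty\to0$. Let $\Psi_k$ be associated with $N_k$ by \eqref{Psi}.

Under small perturbations of $u_k$ supported in $B'_{r/2}$, Fubini's theorem shows that
$\Per_{N_k}$ varies as $\iint\Psi_k(h,\Delta_hu_k(x))\dd x\dd h$. Hence there is a constant $\mu_k$
such that, for all $\phi\in C_c^1(B'_{r/2})$,
\[
\int\frac{\nabla u_k\cdot\nabla\phi}{\sqrt{1+|\nabla u_k|^2}}
-\iint\partial_a\Psi_k(h,\Delta_hu_k)\,\Delta_h\phi=\int\big(\mu_k+U_k(x,u_k(x))\big)\phi,
\]
where $U_k=T_k*(1-2\cdot\ind_{E_k})$. Differentiation under the integral is justified by \ref{H1}.
The same equation holds for $E_k'$, with some $\mu_k'$ and $U_k'$. We have
$|\nabla U_k|\leq2\|T_k\|_\infty P_0$ and $|U_k-U_k'|\leq2\|T_k\|_\infty|E_k\triangle E_k'|$.
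Subtracting the two equations and dividing by $d_k$ gives
\begin{equation}\label{lin}
\cB_k(v_k,\phi):=\int a_k\nabla v_k\cdot\nabla\phi-\iint K_k(x,h)\,\Delta_hv_k\,\Delta_h\phi
=\int(c_k+f_k)\phi .
\end{equation}
Here $c_k$ is a constant and $f_k\to0$ in $L^2$. The matrices $a_k$ converge uniformly to the
Hessian of $\sqrt{1+|q|^2}$ at $q=\nabla u_W$, and
\[
K_k(x,h)=\int_0^1N_k\big(h,\Delta_h(tu_k+(1-t)u_k')(x)\big)\dd t\geq0 .
\]

Substitute $h\mapsto h/\lambda_k$, and use the $C^1$ convergence, the continuity of $G$ and the
majorant $g(|h|)|h|^2$. We obtain, uniformly in $y\in B'_{r/2}$,
\begin{equation}\label{Klim}
\int_0^1\!\!\int K_k(y-\tau h,h)\,h\otimes h\dd h\dd\tau\longrightarrow
\int G(h,\nabla u_W(y)\cdot h)\,h\otimes h\dd h .
\end{equation}
By \eqref{Psi}, $\lim a_k$ minus the right-hand side is $M:=D^2\wt\sigma(\nabla u_W)$, where
$\wt\sigma(q)=\sigma(-q,1)$. This matrix is positive definite by \ref{H3}. Since
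$(\Delta_h\phi(x))^2\leq\int_0^1(h\cdot\nabla\phi(x+\tau h))^2\dd\tau$, it follows that for large
$k$
\begin{equation}\label{Bcoer}
\cB_k(\phi,\phi)\geq c\|\nabla\phi\|_{L^2}^2\qquad\text{for all }\phi\in C_c^1(B'_{r/2}).
\end{equation}
Likewise $|\cB_k(\phi,\phi')|\leq C\|\nabla\phi\|_{L^2}\|\nabla\phi'\|_{L^2}$ on this space.

\emph{Step 3: compactness.} Let $\chi\in C_c^1(B'_{r/2})$ be equal to $1$ on $B'_{r/4}$. Test
\eqref{lin} with a fixed function of integral $1$ supported in $B'_{r/8}$. For such a test function
we may replace $v_k$ by $\chi v_k$, and we get $|c_k|\leq C(1+\|\nabla(\chi v_k)\|_{L^2})$. Next
test with $\chi^2v_k$, and use the identity
\[
\Delta_hv\,\Delta_h(\chi^2v)=(\Delta_h(\chi v))^2-v(x)v(x+h)(\Delta_h\chi)^2
\]
and its local analogue. This gives $\cB_k(\chi v_k,\chi v_k)\leq C(1+|c_k|)$. By \eqref{Bcoer},
$c_k$ is bounded and $v_k$ is bounded in $H^1(B'_{r/4})$.

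Along a subsequence, in every chart, $c_k\to c_\infty$ and $v_k\to v$ weakly in $H^1$ and strongly
in $L^2$. In \eqref{lin}, write $\Delta_hv_k(x)=\int_0^1h\cdot\nabla v_k(x+\tau h)\dd\tau$ and
argue as for \eqref{Klim}. We obtain
\begin{equation}\label{jac}
\int M\nabla v\cdot\nabla\phi=c_\infty\int\phi\qquad\text{for all }\phi\in C_c^1(B'_{r/8}).
\end{equation}
In each chart, the measures $d_k^{-1}(\ind_{E_k}-\ind_{E_k'})\dd x$ converge to the measure on
$\partial W$ with density $\zeta=\nu_nv$, where $\nu_n=\nu_W\cdot e_n$. Hence $\zeta$ does not
depend on the chart. Thus $\zeta\in H^1(\partial W)$, and $\zeta\neq0$ by Step~1. The constraints
on the volume and the barycenter give $\int_{\partial W}\zeta=0$ and $\int_{\partial W}x\,\zeta=0$.

\emph{Step 4: conclusion.} Differentiating $\nabla\sigma(\nu_W(x))=x$ gives $M=(-D^2u_W)^{-1}$. So
\eqref{jac} reads
\[
\int_{\partial W}\nu_n^2\langle S^{-1}\nabla v,\nabla\phi\rangle=c_\infty\int_{\partial W}\nu_n\phi .
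\]
Put $\xi=\nu_n\phi$. Then
\[
\langle S^{-1}\nabla\zeta,\nabla\xi\rangle=\nu_n^2\langle S^{-1}\nabla v,\nabla\phi\rangle
+\langle S^{-1}\nabla\nu_n,\nabla(\nu_nv\phi)\rangle .
\]
The field $S^{-1}\nabla\nu_n$ is the tangential part of $e_n$, whose divergence is
$-\nu_n\operatorname{tr}S$. Integrating by parts, we find $Q(\zeta,\xi)=c_\infty\int_{\partial W}\xi$.

The constants $c_\infty$ agree on overlapping charts, and $\partial W$ is connected. So this
identity holds for all $\xi\in H^1(\partial W)$, and $Q(\zeta,\zeta)=0$. By Lemma~\ref{lem:Q},
$\zeta=a\cdot\nu_W$ for some $a$. Then $0=\int_{\partial W}x\,\zeta=|W|a$, so $\zeta=0$. This is a
contradiction.
\end{proof}

\section{Loss of convexity in dimension \texorpdfstring{$n\geq3$}{at least three}}\label{sec:nonconvex}

We choose $G$ so that $W$ has a singular point where four faces meet. Near this point a convex
minimizer would have flat faces joined by rounded edges. We show that the forces carried by these
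edges cannot balance.

Let $c=\gamma_0/\sqrt2$, $\beta=\sqrt{1-2c^2}$ and $p=c/\beta$. Let $\varrho\geq0$ be a smooth
radial function of integral $1$ supported in $B_\delta$, where $\delta$ is small in terms of $c$.
Define
\[
G=G^1+G^2,\qquad G^j:=c\,\big(\varrho(\cdot-e_j)+\varrho(\cdot+e_j)\big).
\]

\begin{proof}[Proof of Theorem~\ref{D}]
For unit vectors $\nu$, the function $\psi(\nu)$ is within $2c\delta$ of $c|\nu_1|+c|\nu_2|$. The
two are equal when $|\nu_1|,|\nu_2|\geq\delta$. Hence $\gamma=\gamma_0$ for small $\delta$.
Moreover, by the Cauchy--Schwarz inequality, $\sigma(\nu)\geq\beta\nu_n$, with equality only at the
four unit vectors $\pm ce_1\pm ce_2+\beta e_n$. So $x_0=\beta e_n$ lies on $\partial W$, and these
vectors generate the normal cone of $W$ at $x_0$. In terms of slopes $q\in\R^{n-1}$,
\begin{equation}\label{wells}
\wt\sigma(q):=\sigma(q,1)\geq\beta,\quad\text{with equality exactly on }
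\mathcal V:=\{\pm pe_1\pm pe_2\}.
\end{equation}
Let $\mathcal S$ be the square with vertex set $\mathcal V$.

\emph{Step 1: blow-up.} Suppose that $E_k$ are convex minimizers of \eqref{Pl} with
$\lambda_k\to\infty$. By Theorem~\ref{B} we may assume $E_k\to W$ in the Hausdorff distance. Let
$q_0=\frac p2e_1\in\mathcal S$, and let $y_k\in\partial E_k$ be a point with outer normal
$(q_0,1)$. Since $W$ is strictly convex, $y_k\to x_0$.

On bounded sets, the normals of $\lambda_k(E_k-y_k)$ thus approach the normal cone of $W$ at $x_0$.
There these sets have the form $\{x_n<-u_k(x')\}$ with $u_k$ convex. Along a subsequence, $u_k\to u$
locally uniformly, with bounded gradients converging almost everywhere. All subgradients of $u$ lie
in $\mathcal S$, and $q_0$ is a subgradient at $0$. In particular $u$ depends only on $(x_1,x_2)$.

The rescaled sets are $(\Lambda/\lambda_k)$-minimizers of $\cF_G$. Hence $u$ minimizes, under
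compactly supported Lipschitz perturbations, the functional
\[
\cJ(u)=\int\Big(\sqrt{1+|\nabla u|^2}-\frac12\int G(h,s)\,|\Delta_hu(x)+s|\dd h\dd s\Big)\dd x .
\]
The Euler--Lagrange equation is $\dvg Y_u=0$, where
\[
Y_u:=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}-\xi_u^1-\xi_u^2,\qquad
\xi^j_u(x):=\frac12\int G^j(h,s)\,h\int_0^1\sgn\big(\Delta_hu(x-\tau h)+s\big)\dd\tau\dd h\dd s .
\]
We have $|\dvg(\xi_u^1+\xi_u^2)|\leq\|G\|_{L^1}=4c$. Since $u$ is convex with gradient in
$\mathcal S$,
\begin{equation}\label{curv}
0\leq\beta^3\Delta u\leq\dvg(\xi_u^1+\xi_u^2)\leq4c .
\end{equation}
So $u\in C^{1,1}$, with a bound independent of $\delta$. For small $\delta$ we also have
\begin{equation}\label{xi}
\xi^j_u(x)=c\,\sgn(\partial_ju(x))\,e_j\qquad\text{if }|\partial_ju|\geq p/2\text{ on }B'_2(x).
\end{equation}
In particular $Y_u(x)=0$ if $u$ is affine on $B_2'(x)$ with gradient in $\mathcal V$.

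\emph{Step 2: the faces are flat.} We regard $u$ as a function on $\R^2$. Its recession function
$u_\infty(x)=\lim_{R\to\infty}u(Rx)/R$ is the support function of a compact convex set
$\mathcal P$, with $q_0\in\mathcal P\subset\mathcal S$.

Let $u_\infty$ be differentiable at $x$, with gradient $q$. Then $\nabla u(Rx+\cdot)\to q$ locally
uniformly as $R\to\infty$. So the linear function with slope $q$ is also a local minimizer of
$\cJ$. Perturbing it by $R\phi(\cdot/R)$ and letting $R\to\infty$, we get
\[
\int\big(\wt\sigma(q+\nabla\phi)-\wt\sigma(q)\big)\geq0\qquad\text{for all }\phi\in C_c^\infty(\R^{n-1}).
\]
For scalar problems this means that $\wt\sigma$ agrees at $q$ with its convex envelope \cite{Dac}.
By \eqref{wells}, this envelope equals $\beta$ on $\mathcal S$. Hence $q\in\mathcal V$.

It follows that $\mathcal P$ is the convex hull of a subset of $\mathcal V$. The point $q_0$ lies
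on no side and no diagonal of $\mathcal S$. So $\mathcal P$ is either $\mathcal S$ or a triangle
bounded by two sides and a diagonal.

Let $q$ be a vertex of $\mathcal P$ and $\Gamma_q$ its normal cone. In every closed subcone of the
interior of $\Gamma_q$, we have $\nabla u\to q$ at infinity. By \eqref{xi} and \eqref{curv}, $u$ is
affine far out in such a subcone, necessarily with gradient $q$. The closed convex set
$\{\nabla u=q\}$ therefore contains a translate of $\Gamma_q$. Consequently $Y_u$ vanishes outside
a bounded neighborhood of the rays $\R_+t$, where $t$ runs over the outer unit normals to the sides
of $\mathcal P$.

\emph{Step 3: the edges do not balance.} Fix such a normal $t$. As $R\to\infty$, the functions
$u(\cdot+Rt)-Ru_\infty(t)$ decrease. They are bounded below by the affine function of an adjacent
face. They thus converge in $C^1_{\rm loc}$ to a convex function $f$ with
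$\partial_tf=u_\infty(t)$. The flux of $Y_u$ across the line $Rt+t^\perp$, near the ray, converges
to
\[
\Phi_t:=\int_{t^\perp}Y_f\cdot t\dd\cH^1 .
\]
Since $\dvg Y_u=0$, we have $\sum_t\Phi_t=0$.

If $t$ is normal to a diagonal, then $\partial_tf=0$. Both $f$ and $G$ are invariant under the
reflection that reverses $t$. So $\Phi_t=0$.

If $t$ is normal to a side of $\mathcal S$, we may assume by symmetry that $t=e_2$. Then
$f=px_2+\varphi(x_1)$, where $\varphi'$ increases from $-p$ to $p$. By \eqref{xi},
\[
Y_f\cdot e_2=\Big(\frac p{\sqrt{1+p^2+\varphi'^2}}-c\Big)-\xi^1_f\cdot e_2 .
\]
The first term is nonnegative, because $c=p/\sqrt{1+2p^2}$. On the interval
$I=\{|\varphi'|\leq p/2\}$ it is at least a constant $c_1>0$ depending only on $c$. By
\eqref{curv}, $|I|\geq\beta^2/4$. The second term is at most $c\delta$ in absolute value, and by
\eqref{xi} it vanishes at distance greater than $2$ from $I$. Hence
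\[
\Phi_t\geq c_1|I|-c\delta(|I|+4)>0
\]
if $\delta$ is small. At least two of the normals $t$ are of this second kind. This contradicts
$\sum_t\Phi_t=0$.
\end{proof}

\begin{rmk}
Lemma~\ref{lem:hat} compares a planar set with the convex body having the same distribution of
normals. Theorem~\ref{D} shows that the conclusion drawn from it is specific to the plane, even for
arbitrarily small $\gamma$.
\end{rmk}

\appendix

\section{Decay of the excess}\label{app}

We assume \ref{H2} and \ref{H3}, and prove Proposition~\ref{prp:decay} by De Giorgi's method of
harmonic approximation. The main point is that the defect $\cD$ is controlled by the oscillation of
the normal at the scale of the kernel.

\begin{lem}\label{lem:loc}
Let $N=G_\kappa\ind_{B_\delta}$. Tile $\R^n$ by cubes $Q$ of side $\delta$, and let $3Q$ be the
closed concentric cube of side $3\delta$. If $E\triangle\wt E$ is contained in a closed set $A$,
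then
\[
\cD_N(\wt E)-\cD_N(E)\leq\frac12\sum_{3Q\cap A\neq\emptyset}\ \min_{|p|=1}
\int_{\partial^*\wt E\cap3Q}|\nu_{\wt E}-p|^2 .
\]
\end{lem}

\begin{proof}
Let $n_E^\pm(x,z)$ be the number of points of $\partial^*E$ on the segment $[x,x+z]$ at which
$\pm z\cdot\nu_E>0$. By slicing, $\int(n_E^++n_E^-)\dd x=2\Pi_E(z)$, and
$|n_E^+-n_E^-|=|\Delta_z\ind_E(x)|$ almost everywhere. Hence
\[
\cD_N(E)=\iint N(z)\min(n_E^+,n_E^-)\dd x\dd z .
\]
If $x\in Q$ and $3Q\cap A=\emptyset$, the integrands for $E$ and $\wt E$ agree. On the other cubes
we discard the integrand for $E$. We bound $\min(n^+_{\wt E},n^-_{\wt E})$ by the number of points
of the segment at which $(z\cdot\nu_{\wt E})(z\cdot p)<0$. The contribution of $Q$ is then at most
the integral over $\partial^*\wt E\cap3Q$ of
\[
\int_{(z\cdot\nu)(z\cdot p)<0}N(z)|z\cdot\nu|\dd z=\psi_N(\nu)-\nabla\psi_N(p)\cdot\nu,
\qquad\nu=\nu_{\wt E}.
\]
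By the convexity of $\sigma_N$, this is at most $1-p\cdot\nu=\frac12|\nu-p|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:decay}]
Consider $\Lambda_k$-minimizers $E_k$ of $\cF_{\kappa_k}$ with $0\in\partial E_k$. Assume that
$\exc(E_k,0,1)<w_k\to0$, that $\Lambda_k=o(w_k)$, and that $\kappa_k$ tends to $0$ or to $\infty$.
It suffices to show that, along a subsequence and for each $\theta<\frac18$,
\begin{equation}\label{goal}
\limsup_{k\to\infty}\,\exc(E_k,0,\theta)/w_k\leq C_1\theta^{1/2},
\end{equation}
with $C_1$ depending only on $n$ and $\gamma_*$. Indeed, we then fix $\theta$ with
$C_1\theta^{1/2}<\frac12$ and argue by contradiction. We usually omit the index $k$.

\emph{Step 1: setting.} After a rigid motion, the half-space in the excess is $H=\{x_n<0\}$, and
the base point $x_k$ lies on the vertical axis. The kernel is rotated accordingly, which affects
neither $g$, nor $\gamma_*$, nor the equicontinuity in Section~\ref{sec:W}. Let $B'=B'_{1/2}$ and
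$\mathcal C=B'\times(-\frac12,\frac12)$. By Lemma~\ref{lem:dens}, $x_k\to0$, and $E$ coincides with
$H$ in $\mathcal C$ outside a slab $\{|x_n|\leq\ell_k\}$ with $\ell_k\to0$.

For $\delta>0$ let $t(r)=\kappa^{n+1}g(\kappa\max(r,\delta))$ and
\[
\tau_k:=t(0)+\int_0^\infty t(r)(1+r)^{n-\frac12}\dd r
\leq C_\delta\Big(\kappa^{n+1}g(\kappa\delta)
+\int_{\kappa\delta}^\infty\rho^ng(\rho)\Big(\frac\kappa\rho\Big)^{\frac12}\dd\rho\Big).
\]
Since $g$ is monotone, $\rho^{n+1}g(\rho)$ tends to $0$ at $0$ and at $\infty$. By dominated
convergence, $\tau_k\to0$ for fixed $\delta$, in both regimes for $\kappa$. We may thus let
$\delta=\delta_k\to0$ so slowly that still $\tau_k\to0$.

Write $G_\kappa=N+T$ with $N=G_\kappa\ind_{B_\delta}$, so that $T(z)\leq t(|z|)$. Let
$q(\nu)=\sigma_N(\nu)-\nabla\sigma_N(e_n)\cdot\nu$. Since $\int_{\partial^*E}\nu_E=0$,
\begin{equation}\label{dec}
\cF_\kappa=P_q+\cD_N-\Per_T .
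\end{equation}
By \eqref{breg}, $q(\nu)$ is comparable to $|\nu-e_n|^2$. Along a subsequence, the Hessians of
$y\mapsto q(-y,1)$ at $0$ converge to a matrix $M$ with $(1-\gamma_*)I\leq M\leq I$.

\emph{Step 2: compactness.} Let $\Sigma=\partial^*E\cap\mathcal C$, and
$\Sigma_A=\Sigma\cap(A\times\R)$ for $A\subset B'$. Set
\[
u(x')=\int_{-1/2}^{1/2}(\ind_E-\ind_H)\dd x_n,\qquad\mathfrak m(A)=\int_{\Sigma_A}|\nu-e_n|^2 .
\]
Then $|u|\leq\ell_k$, $\|u\|_{L^1}\leq w$ and $\mathfrak m(B')\leq w^2$. By the divergence theorem,
\begin{equation}\label{proj}
\int_{\Sigma_A}\nu_n=|A|,\qquad\int_{\Sigma_A}\nu'=-Du(A),\qquad
\cH^{n-1}(\Sigma_A)=|A|+\tfrac12\mathfrak m(A).
\end{equation}
Young's inequality gives $a|Du|(A)\leq\frac{a^2}2|A|+\mathfrak m(A)$ for all $a\in(0,1]$.

Let $\Theta(s)=\sup_{0<a\leq1}(as-a^2/2)$. This function is convex, and
$\Theta(s)\geq\frac12\min(s,s^2)$. After mollification, $\Theta(|\nabla u|)$ is bounded pointwise
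by the mollified $\mathfrak m$. By Jensen's inequality, for compact $A\subset B'$ and small $h$, we
get $\int_A\Theta(|\Delta_hu|/|h|)\leq w^2$. Therefore
\[
\int_A|\Delta_hu|^2\leq2w^2\,(|h|^2+2\ell_k|h|).
\]
By the Riesz--Kolmogorov theorem, along a subsequence $u/w\to v$ in $L^2_{\rm loc}(B')$, with
$\|v\|_{H^1(B')}\leq C(n)$.

Let $A^*$ be the set of $x'\in B'$ over which $\Sigma$ is not the single point $(x',u(x'))$. Almost
every vertical line over $A^*$ contains a point of $\Sigma$ with $\nu_n<0$. So $|A^*|\leq w^2$, and
$\cH^{n-1}(\Sigma_{A^*})\leq2w^2$ by \eqref{proj}. Since $\ell_k\to0$, it follows that for smooth
$\varphi$ and compact $A\subset B'$,
\begin{equation}\label{height}
\limsup w^{-2}\int_{\Sigma_A}(x_n-w\varphi)^2\leq\int_A(v-\varphi)^2 .
\end{equation}

\emph{Step 3: lower bound.} Along a subsequence, the measures
$A\mapsto w^{-2}\int_{\Sigma_A}q(\nu)$ converge weakly to a measure $\mu$ on $B'$. Let $\xi$ be a
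bounded continuous vector field on $B'$, and $p=(-w\xi,1)/|(-w\xi,1)|$. By \eqref{breg},
$q(\nu)\geq\nabla q(p)\cdot\nu+c|\nu-p|^2$. By the equicontinuity of the Hessians,
\[
\nabla q(p)=\Big(-wM\xi+o(w),\ -\tfrac{w^2}2M\xi\cdot\xi+o(w^2)\Big).
\]
We integrate against a nonnegative $f\in C_c(B')$, using \eqref{proj} and
$\int_\Sigma|\nu'|\leq Cw$. This gives
\begin{equation}\label{low}
\int f\dd\mu\geq\int f\,\big(M\xi\cdot\nabla v-\tfrac12M\xi\cdot\xi\big)
+c\limsup w^{-2}\int_\Sigma f\,|\nu-p|^2 .
\end{equation}
Letting $\xi\to\nabla v$ in $L^2$, we obtain $\mu\geq\frac12M\nabla v\cdot\nabla v\dd x'$.

\emph{Step 4: upper bound.} Fix $s\in(\frac14,\frac13)$ with $\mu(\partial B_s')=0$, a number
$d\in(0,\frac1{20})$, and a smooth function $\varphi$. Let $\chi:B'\to[0,1]$ be smooth, with
$\{\chi=0\}=\overline{B_s'}$, $\chi=1$ outside $B'_{s+d}$, and $|\nabla\chi|\leq2/d$.

We define a competitor $\wt E$, equal to $E$ outside $\mathcal C$. Over $B_s'$ it is the subgraph
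of $w\varphi$. Over the rest of $B'$ it is the set lying below the image of $\Sigma$, with the same
orientation, under the diffeomorphism
\[
(x',x_n)\longmapsto\big(x',\chi x_n+(1-\chi)w\varphi\big).
\]
That is, we extend $E\cap\mathcal C$ downwards, take its image, and restrict to $\mathcal C$. The
traces from both sides on $\partial B_s'\times\R$ agree, so no perimeter lies there. Outside $A^*$,
the set $\wt E$ is the subgraph of $\chi u+(1-\chi)w\varphi$. Hence
\begin{equation}\label{diff}
\int_{E\triangle\wt E}(|x_n|+w)\dd x=O(w^2).
\end{equation}

Let $\wt\Sigma=\partial^*\wt E\cap\mathcal C$. The diffeomorphism sends the oriented area element
$\nu$ to
\[
\mathbf n=(\chi\nu'-\nu_nb,\ \nu_n),\qquad b=(x_n-w\varphi)\nabla\chi+(1-\chi)w\nabla\varphi .
\]
Distinguishing the cases $\nu_n\geq\frac12$ and $\nu_n<\frac12$, we see that
$|\mathbf n|-\mathbf n_n\leq C(|\nu-e_n|^2+|b|^2)$. Let $A=\{s-d\leq|x'|\leq s+2d\}$. By
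\eqref{proj} and \eqref{height},
\begin{equation}\label{ann}
\limsup w^{-2}\int_{\wt\Sigma_A}|\nu-e_n|^2\leq CR,\qquad
R:=\mu(A)+\int_A|\nabla\varphi|^2+\frac1{d^2}\int_{B'_{s+d}\setminus B_s'}(v-\varphi)^2,
\end{equation}
with $C$ independent of $\varphi$ and $d$.

We now compare the three terms of \eqref{dec}. First,
\[
P_q(E)-P_q(\wt E)\geq\int_{\Sigma_{B_s'}}q(\nu)
-\frac{w^2}2\int_{B_s'}M\nabla\varphi\cdot\nabla\varphi-CRw^2-o(w^2).
\]
Second, apply Lemma~\ref{lem:loc} with the closed set $\overline{B'_{s+d}}\times[-\frac14,\frac14]$.
For large $k$, each relevant cube $3Q$ lies over $B_s'$ or over $A$. In the first case the normal
of $\wt E$ oscillates by $O(w\delta)$ in $3Q$. In the second case we take $p=e_n$ and use
\eqref{ann}. Thus
\[
\cD_N(\wt E)-\cD_N(E)\leq CRw^2+o(w^2).
\]
Third, since $T$ is even,
\[
\Per_T(E)-\Per_T(\wt E)=\int(\ind_E-\ind_{\wt E})\;T*(1-\ind_E-\ind_{\wt E}).
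\]
Evenness also gives $|T*(1-2\cdot\ind_H)(x)|\leq\int_{|z_n|<|x_n|}T\leq C\tau_k|x_n|$. For
$x\in\mathcal C$ and all $r>0$, the excess bound gives
$|(E\triangle H)\cap B_r(x)|\leq Cw(1+r)^{n+1/2}$. The same holds for $\wt E$ by \eqref{diff}. As
$t$ is nonincreasing, it follows that $T*\ind_{E\triangle H}$ and $T*\ind_{\wt E\triangle H}$ are
$O(\tau_kw)$ on $\mathcal C$. By \eqref{diff}, the difference of the tails is $o(w^2)$.

Finally, $\Lambda|E\triangle\wt E|=o(w^2)$. The $\Lambda$-minimality of $E$ therefore yields
\[
\mu(B_s')\leq\frac12\int_{B_s'}M\nabla\varphi\cdot\nabla\varphi+CR .
\]
By density this holds for all $\varphi\in H^1(B')$. Take $\varphi=v$ outside $B_s'$, with
$\dvg(M\nabla\varphi)=0$ inside, and let $d\to0$. Then $R\to0$, and with Step~3 we obtain
\[
\mu(B_s')\leq\frac12\int_{B_s'}M\nabla\varphi\cdot\nabla\varphi
\leq\frac12\int_{B_s'}M\nabla v\cdot\nabla v\leq\mu(B_s').
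\]
So $\dvg(M\nabla v)=0$ and $\mu=\frac12M\nabla v\cdot\nabla v\dd x'$ in $B_s'$.

\emph{Step 5: conclusion.} By interior estimates, $\|v\|_{C^2(B'_{1/5})}\leq C(n,\gamma_*)$. Taking
$\xi=\nabla v$ on the support of $f\in C_c(B_s')$ in \eqref{low} gives
\[
\int_{\Sigma_{B'_{1/5}}}|\nu-e_n+w(\nabla v,0)|^2=o(w^2).
\]
Let $H'=\{x_n<w(v(0)+\nabla v(0)\cdot x')\}$. Then
\[
\int_{\Sigma\cap B_\theta(x_k)}|\nu-\nu_{H'}|^2\leq C\theta^{n+1}w^2+o(w^2).
\]
For $\theta\leq\rho\leq\frac18$ we have $|(E\triangle H')\cap B_\rho(x_k)|\leq C\rho^{n+1}w+o(w)$,
uniformly in $\rho$. For $\rho\geq\frac18$, comparison with $H$ gives
$|(E\triangle H')\cap B_\rho(x_k)|\leq C\rho^{n+1/2}w$. The constants in these three estimates
depend only on $n$ and $\gamma_*$. This proves \eqref{goal}.
\end{proof}

\end{document}
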